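\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\defn}{\textbf}
\newcommand{\V}{\mathcal{V}}
\newcommand{\tup}[1]{\boldsymbol{#1}}
\newcommand{\x}{\tup{x}}
\newcommand{\y}{\tup{y}}
\newcommand{\z}{\tup{z}}

\begin{document}

\title{Centrality and the weak form of Park's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every variety of finite signature with a finite residual bound is contained in a finitely based locally finite variety. Thus no inherently non-finitely based algebra is a counterexample to Park's conjecture. No Mal'tsev condition is assumed. The main tool is a rule, for permutations induced by polynomials, which resembles the four-corner description of double central extensions. As an application, the question of Eilenberg and Sch\"utzenberger has a positive answer for all varieties with a finite residual bound.
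\end{abstract}

\maketitle

\section*{Introduction}

This article concerns the finite basis problem. A variety has a \emph{finite residual bound} when its subdirectly irreducible members are finite and of bounded size. Park~\cite{Park} conjectured in 1976 that such a variety, if of finite signature, is finitely based; see~\cite{Willard-Survey} for a survey. We prove, for arbitrary varieties, the weak form of this conjecture in which ``finitely based'' is replaced with ``not inherently non-finitely based''.

\subsection*{Inherently non-finitely based varieties}

Let $\V$ be a locally finite variety of finite signature, and let $\V_n$ be the variety defined by the identities of $\V$ in at most $n$ variables. Each $\V_n$ is finitely based, by a theorem of Birkhoff (see~\cite[Chapter~V]{BS}). The variety $\V$ is \defn{inherently non-finitely based} when it lies in no finitely based locally finite variety or, equivalently, when no $\V_n$ is locally finite.

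This property is one of the main sources of finite algebras without a finite basis. It underlies the shift automorphism method of Baker, McNulty and Werner~\cite{BMW} and McKenzie's solution of Tarski's problem~\cite{McKenzie-Tarski}. Our main result, Theorem~\ref{Theorem-Main}, is the following.
\begin{quote}
\emph{If $\V$ has a finite signature and a finite residual bound, then $\V_n$ is locally finite for some $n$.}
\end{quote}
A countable bound would not suffice, since McKenzie~\cite{McKenzie-Bounds} constructed an inherently non-finitely based finite algebra whose variety is residually countable. We do not decide Park's conjecture itself, and our proof gives no explicit value of~$n$.

\subsection*{Earlier work}

Park's conjecture holds for congruence distributive varieties (Baker~\cite{Baker}), congruence modular varieties (McKenzie~\cite{McKenzie-Modular}), congruence meet-semidistributive varieties (Willard~\cite{Willard}) and, more generally, varieties with a difference term (Kearnes, Szendrei and Willard~\cite{KSW}). It also holds when principal congruences are definable~\cite{McKenzie-DPC}. Towards the weak form, Owens~\cite{Owens} showed that every variety produced by the shift automorphism method has an infinite subdirectly irreducible member. Kearnes and Willard~\cite{KW} showed that an inherently non-finitely based algebra cannot generate an abelian variety.

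Each of these results restricts the variety. In particular, the Mal'tsev conditions above exclude strongly abelian congruences, which are the hardest case for us.

\subsection*{The fourth corner}

Everaert and Van der Linden~\cite{EVdL} characterise the vanishing of the relative commutator of two ideals $M$, $N$ of an $\Omega$-group by means of the double equivalence relation $R_M\mathbin{\square}R_N$. In each matrix of its verbal subobject, three corners must determine the fourth, and they do so through the formula
\[
w(\tup{m}'\tup{n}')=w(\tup{m}'\tup{n})\,w(\tup{m}\tup{n})^{-1}\,w(\tup{m}\tup{n}').
\]
An arbitrary algebra has no multiplication in which to write this formula, so their theorem does not apply. However, polynomials induce permutations on suitable subsets, and permutations can be multiplied. The formula then has an analogue in the \emph{corner rule} of Definition~\ref{Definition-Corner}. We show that a finite residual bound forces this rule, and that the rule forces local finiteness. In the strongly abelian case we first replace a central congruence with its kernel pair, as is done in categorical Galois theory~\cite{JK, EVdL}.

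Localisation at an idempotent polynomial comes from tame congruence theory~\cite{HM}. The subpowers in Section~\ref{Section-Finite} adapt the construction of large subdirectly irreducible algebras by Freese and McKenzie~\cite{FM}. The use of groups of twin polynomials to study residual smallness is due to Kearnes and Kiss~\cite{KK}, who treated varieties generated by nilpotent algebras.

\subsection*{Structure of the text}

Section~\ref{Section-Frames} introduces frames and the corner rule. Section~\ref{Section-Finite} establishes the rule in certain finite algebras. In Section~\ref{Section-Limits} we study ultraproducts of finitely generated members of the varieties $\V_n$, and in Section~\ref{Section-Criterion} we use the rule to show that their factors are finite under four conditions. Section~\ref{Section-Main} proves the main theorem, and Section~\ref{Section-Applications} contains two applications.

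\section{Frames and the corner rule}\label{Section-Frames}

\subsection{Standing assumptions}

Throughout Sections~\ref{Section-Frames}--\ref{Section-Main}, $\V$ is a variety of finite signature whose subdirectly irreducible members have at most $m$ elements, where $m\geq 2$. So in any member of $\V$, a congruence which omits a pair lies in a congruence of index at most $m$ which omits that pair.

It follows that $\V$ is locally finite. With $\omega=m!$, it also follows that $p^{\omega}$ is idempotent for every unary polynomial $p$ of a member of $\V$. A polynomial is \defn{over} a set $P$ when its parameters can be taken in $P$. If $P$ is finite, there are only finitely many polynomials over $P$ of each arity. Every subalgebra of a member of $\V_n$ with at most $n$ generators lies in $\V$.

\subsection{Pairs and polynomials}\label{Subsection-Pairs}

A pair $h=(h_0,h_1)$ is \defn{trivial} when $h_0=h_1$. Maps act on pairs coordinatewise. A map \defn{collapses} a set of pairs when it makes all of them trivial, and it \defn{separates} a pair which it does not collapse. We write $\beta|_Z$ for $\beta\cap Z^2$, and tuples are printed in bold. Given a congruence $\nu$, the polynomials $t(-,\tup{c})$ and $t(-,\tup{c}')$ are \defn{twins} when $\tup{c}$ and $\tup{c}'$ are coordinatewise $\nu$-related.

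We freely use Mal'tsev's description of the congruence generated by a set of pairs: it is the equivalence relation generated by their images under unary polynomials. If the pairs lie in $\nu$, then each chain of such images stays in one $\nu$-class.

We need one result of tame congruence theory~\cite[Theorems~2.8 and~2.11]{HM}. If $\alpha$ is a minimal non-zero congruence on a finite algebra $A$, then there is an idempotent polynomial $e$ whose range $U$ has the following properties: $\alpha|_U$ contains a non-trivial pair, and every polynomial which does not collapse $\alpha|_U$ has a polynomial left inverse on $U$. We call $U$ a \defn{minimal set} for $\alpha$.

\begin{definition}
A \defn{frame} on $A\in\V$ is a triple $(\nu,N,E)$, where $\nu$ is a congruence, $N$ is a $\nu$-class, and $E$ is an idempotent unary polynomial with $E(N)\subseteq N$. Its \defn{carrier} is $C=E(N)$.

An \defn{operation} of the frame is a map from a finite product of $\nu$-classes to $C$ which is induced by a polynomial. A \defn{local map} is a map $C\to C$ induced by a polynomial. Local maps are \defn{twins} when they are induced by twin polynomials.
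\end{definition}

These polynomials may be taken to begin with $E$, and we keep this initial $E$ fixed whenever we vary their parameters. Applying $E$ to Mal'tsev chains, we see that the restriction to $C$ of the congruence generated by a set of pairs in $\nu$ is generated, as an equivalence relation, by their images under unary operations of the frame. In particular, an equivalence relation on $C$ which is preserved by all local maps is the restriction of a congruence below $\nu$.

\begin{definition}
A \defn{marking} of a frame is a non-empty set $H$ of non-trivial pairs in $C$ such that every local map either sends $H$ into $H$ or collapses $H$, and twins behave alike. Local maps of the first kind are \defn{good} and the others are \defn{bad}. The marked frame is \defn{tight} when all good maps are bijective.

An operation $t(\x,\y)$ is \defn{active} in the block of variables $\x$ when there is a tuple $\tup{r}$ of unary polynomials, mapping $C$ into the domain of $\x$, such that the local map
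\[
s_{\y}=t(\tup{r}(-),\y)
\]
is good for one, and hence for every, value of $\y$.
\end{definition}

A composite of local maps is good exactly when all its factors are. An operation which is active in a variable is active in every block containing that variable, since entries of $\tup{r}$ may be constant.

In a tight frame the good maps form a group $\Gamma$, with $p^{-1}=p^{\omega-1}$. The twins of the identity form a normal subgroup $T$, the \defn{twin group}, and good twins lie in the same coset of $T$. We write $\sigma$ for the set of pairs in $C$ which are collapsed by all bad maps. This is a $\Gamma$-invariant equivalence relation.

\begin{definition}\label{Definition-Corner}
A tight frame satisfies the \defn{corner rule} when
\begin{equation}\label{Corner}
t(\x,\y')=s_{\y'}\,s_{\y}^{-1}\,t(\x,\y)
\end{equation}
for every operation $t$ which is active in $\x$, every $\tup{r}$ witnessing this, and all $\x$, $\y$, $\y'$.
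\end{definition}

\begin{example}
On a non-zero vector space over a finite field, take $\nu$ total, $E$ the identity, and $H$ the set of all non-trivial pairs. This frame is tight and $T$ consists of the translations. The corner rule says that $t(\x,\y')=t(\x',\y')-t(\x',\y)+t(\x,\y)$.
\end{example}

\begin{lemma}\label{Lemma-Abelian}
If \eqref{Corner} always holds modulo a $\Gamma$-invariant equivalence relation $\theta$ on $C$, then $T$ acts on $C/\theta$ as an abelian group.
\end{lemma}
\begin{proof}
Let $\rho=p(-,\z')$ and $\tau=q(-,\y')$, where $p(-,\z)$ and $q(-,\y)$ are the identity on $C$. Take $t((x,\tup{u}),\tup{v})=p(q(x,\tup{v}),\tup{u})$ and $\tup{r}(c)=(c,\z)$. At $(x,\z')$, equation~\eqref{Corner} reads $\rho\tau(x)=\tau\rho(x)$.
\end{proof}

\section{The corner rule in finite algebras}\label{Section-Finite}

In this section $A\in\V$ is finite and carries a tight frame $(\nu,N,E)$.

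\subsection{Stable pairs}

Let $A_k\leq A^k$ consist of the tuples whose entries lie in a single $\nu$-class. Its unary polynomials act coordinatewise, by pairwise twin polynomials of~$A$. We write $\hat{a}$ for a constant tuple, and $w[i\mapsto x]$ for the tuple $w$ with its $i$-th entry replaced by $x$.

For $a$, $b\in C$, let $\Theta_k$ be the congruence on $A_k$ generated by the pairs
\[
(\hat{a}[i\mapsto b],\ \hat{a}[j\mapsto b]),\qquad 1\leq i,j\leq k.
\]
We call $(a,b)$ \defn{stable} when $\Theta_k$ omits $(\hat{a},\hat{a}[1\mapsto b])$ for every $k\geq 2$.

\begin{lemma}\label{Lemma-Theta}
If $(a,b)$ is stable, then there is an equivalence relation $\theta$ on $C$ which omits $(a,b)$ and has the following properties.
\begin{enumerate}
\item It is preserved by the good maps, and by each local map $u(\tup{c},-)$ where $u$ is an operation active in its first block.
\item If $t$ is active in $\x$ and $t(\x,\y)=t(\x',\y)$, then $t(\x,\y')\mathrel{\theta}t(\x',\y')$.
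\item Equation \eqref{Corner} holds modulo $\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $k>m^{|A|^2}$ and a congruence $\psi\geq\Theta_k$ of index at most $m$ which omits $(\hat{a},\hat{a}[1\mapsto b])$. Then $\psi$ omits every $(\hat{a},\hat{a}[i\mapsto b])$. By the pigeonhole principle there are $i\neq j$ such that
\begin{equation}\label{Pigeonhole}
\hat{y}[i\mapsto y']\mathrel{\psi}\hat{y}[j\mapsto y']\qquad\text{for all $(y,y')\in\nu$.}
\end{equation}
Put $x\mathrel{\theta}x'$ when $w[i\mapsto x]\mathrel{\psi}w[i\mapsto x']$ for all $w\in C^k$. This relation omits $(a,b)$.

(1) Good maps preserve $\theta$ because they permute $C$. Now let $x\mathrel{\theta}x'$ and $w\in C^k$. Since $u$ is active, for each $l\neq i$ there is a $\tup{c}_l$ with $u(\tup{c}_l,a)=w_l$. Put $\tup{c}_i=\tup{c}$. The maps $u(\tup{c}_l,-)$ form a polynomial of $A_k$, which sends $\hat{a}[i\mapsto x]$ to $w[i\mapsto u(\tup{c},x)]$, and likewise for $x'$. Hence $u(\tup{c},x)\mathrel{\theta}u(\tup{c},x')$.

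(2) Given $w\in C^k$, evaluate $t$ in $A_k$ as follows. The first block is $\x$ in coordinate~$i$ and $\tup{r}(s_{\y}^{-1}(w_l))$ in each coordinate $l\neq i$. The second block is $\y'$ in one coordinate and $\y$ in all the others. Taking that coordinate to be $i$ and then $j$, we obtain from~\eqref{Pigeonhole} that
\[
w[i\mapsto t(\x,\y')]\ \mathrel{\psi}\ w[i\mapsto t(\x,\y)][j\mapsto s_{\y'}s_{\y}^{-1}(w_j)].
\]
The right hand side depends on $\x$ only through $t(\x,\y)$, which proves (2).

(3) Apply (2) with $\x'=\tup{r}(s_{\y}^{-1}t(\x,\y))$.
\end{proof}

\begin{lemma}\label{Lemma-Stable}
Every non-trivial pair $(a,b)\in\sigma$ is stable.
\end{lemma}
\begin{proof}
Bad maps collapse $(a,b)$. Hence $\Theta_k|_{C^k}$ is the equivalence relation generated by the \emph{links}
\[
\bigl(g(\hat{a}[i\mapsto b]),\ g(\hat{a}[j\mapsto b])\bigr),
\]
where $g=(g_1,\dots,g_k)$ runs through certain tuples in $\Gamma^k$ whose entries lie in one coset of $T$. If $b\notin Ta$, then both ends of a link have entries in two different $T$-orbits. So $\hat{a}$ lies in no link, and we are done.

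Suppose that $b\in Ta$, and let $F$ be the intersection of $Ta$ with the $\sigma$-class of $a$. This is a block for $\Gamma$. Its setwise stabiliser $T_F$ in $T$ induces a transitive group $L$ on~$F$. We show below that $L$ is abelian.

Granting this, $L$ acts regularly, so $F$ is an abelian group with zero $a$ on which $L$ acts by translations. If a link meets $F^k$, then every $g_l$ stabilises $F$. The $g_l$ then normalise $L$, so they act on $F$ as affine maps, and they have the same linear part. Therefore both ends of the link lie in $F^k$ and have the same coordinate sum. The sums of $\hat{a}$ and $\hat{a}[1\mapsto b]$ differ, so $(a,b)$ is stable.

To prove that $L$ is abelian, we distinguish two cases.

\emph{Case 1: for some operation $s$ on $N\times N$, both $s(-,a)$ and $s(a,-)$ are good.} Then $(C,s)$ is a finite quasigroup, so some polynomial $d$ is a Mal'tsev operation on $C$. For $\tau\in T$, the map $x\mapsto d(\tau x,x,a)$ is a twin of a constant map, hence bad. Thus $d(\tau x,x,a)=\tau a$ for all $x\in F$. Since $d(-,x,a)\in T$, the restriction $\tau|_F$ is determined by $\tau a$. So $L$ is regular. Let $\tau_x\in L$ send $a$ to $x$. For $x$, $y\in F$, the elements $d(-,a,y)$ and $d(x,a,-)$ of $T$ induce $\tau_y$ and $\tau_x$, respectively. Hence $\tau_y\tau_xa=d(x,a,y)=\tau_x\tau_ya$, and $L$ is abelian.

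\emph{Case 2: there is no such $s$.} Let $A'\leq A^F$ be generated by the constant tuples and the inclusion $\iota\colon F\to A$. The frame of $A$ induces a frame on $A'$ with carrier $C'=A'\cap C^F$. Its local maps have the form $x\mapsto t(x,\iota)$, where $t$ is an operation on $N\times N$.

If $t(-,a)$ is good, then each $t(c,-)$ is bad and hence constant on $F$. The local map is then the diagonal action of $t(-,a)\in\Gamma$. If $t(-,a)$ is bad, the local map is constant on each set $C'\cap(gF)^F$ with $g\in\Gamma$. Twins in $A'$ project to twins in $A$. So the non-trivial pairs within these sets form a marking, and the new frame is tight. Its twin group contains the diagonal action of $T$.

Suppose that some $z\in[T_F,T_F]$ has order $o>1$ on $F$, and put
\[
\Lambda=\{(z^{n_1}\iota,\dots,z^{n_k}\iota)\mid n_1+\dots+n_k\equiv 1 \pmod{o}\}.
\]
If $g\in\Gamma^k$ sends some element of $\Lambda$ into $\Lambda$, then the $g_l$ act on $F$ as powers of $z$ whose exponents add up to $0$ modulo $o$. In that case $g$ preserves $\Lambda$. Hence each link for the pair $(\iota,z\iota)$ which meets $\Lambda$ lies within $\Lambda$. As $\hat{\iota}[1\mapsto z\iota]\in\Lambda$ and $\hat{\iota}\notin\Lambda$, this pair is stable in $A'$. By Lemmas~\ref{Lemma-Theta} and~\ref{Lemma-Abelian}, $T$ acts as an abelian group on a quotient of $C'$ in which $\iota$ and $z\iota$ are distinct. This contradicts $z\in[T,T]$.
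\end{proof}

\begin{proposition}\label{Proposition-Finite}
Suppose that $A$ has a least non-zero congruence $\alpha$ below $\nu$, and that $\alpha\cap\sigma$ contains a non-trivial pair.
\begin{enumerate}
\item Let $t$ be active in $\x$. If $t(\x,\y)=t(\x',\y)$ and $t(\x,\y')\mathrel{\sigma}t(\x',\y')$, then $t(\x,\y')=t(\x',\y')$.
\item If every bad map has the form $u(\tup{c},-)$ with $u$ active in its first block, then the corner rule holds.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemmas~\ref{Lemma-Stable} and~\ref{Lemma-Theta} to the given pair. All local maps preserve $\theta\cap\sigma$, so this relation is the restriction of a congruence below $\nu$. That congruence does not contain $\alpha$, so it is zero. This gives (1). Under the hypothesis of (2), the same argument applies to $\theta$ itself.
\end{proof}

\section{Limit algebras}\label{Section-Limits}

We now develop two ways of transferring information: from finite quotients to an infinite member of $\V$, and from $\V$ to the varieties $\V_n$. Throughout, $\nu$ is a congruence of finite index on $B\in\V$, and $\ell=m\,|B/\nu|$. We also write $\nu$ for its image in a quotient by a smaller congruence.

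For a unary polynomial $p$ and a union $Z$ of $\nu$-classes, let $\Phi(p,Z)$ be the largest congruence $\gamma\leq\nu$ such that $p$ collapses $\gamma|_Z$. It consists of those $h\in\nu$ such that $pq(h)$ is trivial for every polynomial $q$ with $q(h)\in Z^2$.

\begin{definition}\label{Definition-Generic}
A surjective homomorphism $\pi\colon B\to A$ with kernel below $\nu$ is a \defn{generic quotient} when $|A|\leq\ell$, the algebra $A$ has a least non-zero congruence $\alpha$ below $\nu$, and the following holds. For every finite $F\subseteq B$ there is a non-zero congruence $\gamma\leq\nu$ such that each non-trivial pair of $\gamma$ is separated by a surjective homomorphism $\pi'\colon B\to A$ which maps $\gamma$ into $\alpha$, agrees with $\pi$ on $F$, and agrees with $\pi$ everywhere modulo $\nu$.
\end{definition}

\begin{lemma}\label{Lemma-Generic}
Every non-trivial pair $h\in\nu$ is separated by a generic quotient. Moreover, for any generic quotient $\pi$:
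\begin{enumerate}
\item if $p$ collapses $\alpha|_{\pi Z}$, then $\Phi(p,Z)\neq 0$;
\item if $\pi$ does not collapse $\Phi(p,Z)$, then $p$ collapses $\alpha|_{\pi Z}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The congruences below $\nu$ of index at most $\ell$ form a closed subset of the compact space $2^{B\times B}$, and their intersection is zero. Consider the closed, upward closed subsets of this set whose intersection is zero. Omitting a given pair is a clopen condition, so compactness and Zorn's lemma provide a minimal such subset~$X$. Among the members of $X$ which omit $h$, choose $\eta$ of largest index. Let $\pi\colon B\to A$ be the quotient by $\eta$.

Given $F$, choose a finite subalgebra $P$ which contains $F$ and the entries of $h$ and meets every $\eta$-class. Put $Y=\{\eta'\in X\mid \eta'|_P=\eta|_P\}$. Every $\eta'\in Y$ omits $h$. By the choice of $\eta$, it has the same index as $\eta$, it is minimal in $X$, and $P$ meets all its classes. So $\eta'$ is the kernel of a surjection $\pi'\colon B\to A$ which agrees with $\pi$ on $P$, and hence everywhere modulo $\nu$.

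The set $X\setminus Y$ is closed and upward closed, so its intersection $\gamma$ is non-zero. Each non-trivial pair of $\gamma$ is omitted by some $\eta'\in Y$. Every congruence $\beta$ with $\eta'<\beta\leq\nu$ lies in $X\setminus Y$ and so contains $\gamma$. Thus $\pi'(\gamma)$ generates the least non-zero congruence on $A$ below $\nu$, and $\pi$ is generic.

For (1), let $F$ contain the parameters of $p$. If $g\in\gamma|_Z$, then $p(g)$ lies in $\gamma$ and is collapsed by every $\pi'$, so it is trivial. For (2), note that the image of $\Phi(p,Z)$ generates an equivalence relation containing $\alpha$.
\end{proof}

\subsection{Ultraproducts}

Fix a non-principal ultrafilter on the natural numbers; ``almost all'' refers to it. A \defn{limit algebra} is an ultraproduct $B$ of algebras $S_n\in\V_n$, each with a chosen finite generating set $G_n$. Then $B\in\V$.

A relation $\rho$ on $B$ is \defn{internal} when it is the ultraproduct of relations $\rho_n$ on the $S_n$. By \L o\'s's theorem, any relation which is first-order definable from internal relations and parameters is internal, and almost all components of an internal congruence are congruences. We write $G$ for the ultraproduct of the $G_n$. In general the subalgebra $\langle G\rangle$ is smaller than $B$. For the rest of this section, $B$ is a limit algebra and $\nu$ is internal.

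\begin{lemma}\label{Lemma-Density}
Let $s$ and $t$ be polynomials of $B$ and let $X$ be a product of $\nu$-classes. If $s$ and $t$ agree on the tuples of $X$ with entries in $\langle G\rangle$, then they agree on $X$.
\end{lemma}
\begin{proof}
Suppose that $s$ and $t$ have $k$ parameters in total. Call $F\subseteq S_n$ \emph{safe} when $s_n$ and $t_n$ agree on the tuples of $X_n$ with entries in $\langle F\rangle$. A fixed finite list of terms describes all $\ell$-generated subalgebras in $\V_\ell$. So for almost all $n$, every subset of $G_n$ with at most $\ell$ elements is safe.

Suppose that $|F|+k\leq n$ and that all subsets of $F$ with at most $\ell$ elements are safe. We claim that $F$ is safe. Together with the parameters, $F$ generates a member of $\V$. Any inequality $s_n(\z)\neq t_n(\z)$ in this subalgebra survives modulo a congruence $\eta$ of index at most $\ell$ contained in $\nu_n$. Replacing the elements of $F$ with representatives in $F$ of their $\eta$-classes would give an unsafe subset with at most $\ell$ elements. This proves the claim.

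Now take $n$ large compared with $\ell$, $k$, the arities of $s$ and $t$, and the arities of the basic operations. By the claim, the property that all subsets with at most $\ell$ elements are safe is preserved when a subset of $S_n$ is enlarged by the values of the basic operations on it. By induction $S_n$ has this property. A last application of the claim shows that $s_n$ and $t_n$ agree on $X_n$.
\end{proof}

\begin{lemma}\label{Lemma-Phi}
A pair $h\in\nu$ lies in $\Phi(p,Z)$ as soon as $pq(h)$ is trivial for every polynomial $q$ with at most $\ell$ parameters, all in $G$, such that $q(h)\in Z^2$. Consequently:
\begin{enumerate}
\item $\Phi(p,Z)$ is internal, and is definable uniformly in the parameters of $p$;
\item if $(\nu,N,E)$ is a frame with $\Phi(E,N)=0$, and almost all components $C_n$ of its carrier are finite, then almost all $S_n$ are finite.
\end{enumerate}
\end{lemma}
\begin{proof}
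Suppose that $q(h)\in Z^2$ and that $pq(h)$ is non-trivial. By Lemma~\ref{Lemma-Density} we may replace $q$ with a twin over $\langle G\rangle$, which is a polynomial over $G$. Choose a congruence below $\nu$ of index at most $\ell$ which omits $pq(h)$, and identify those parameters of $q$ which it relates. This proves the first statement. Only finitely many terms are needed to write the resulting polynomials, so (1) follows. In the situation of (2), for almost all $n$ an element of $S_n$ is determined by its $\nu_n$-class and by its images under finitely many maps from that class to $C_n$.
\end{proof}

\section{A criterion for finiteness}\label{Section-Criterion}

\subsection{Good idempotents}

Let $(\nu,N,E)$ be a marked frame. A \defn{good idempotent} is an idempotent polynomial $E'=EE'E$ which induces a good local map. Then $(\nu,N,E')$ is a frame with carrier $E'(C)$. For instance, $(EpE)^{\omega}$ is a good idempotent whenever $p$ is good.

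Let $Q(E')$ be the set of bad maps of the form $s(c,-)$, where $c\in E'(C)$ and $s$ is an operation on $N\times N$ with values in $E'(C)$ such that $s(-,c)$ is good. This set is closed under composition. We call $E'$ \defn{adequate} when every pair in $E'(C)$ which is collapsed by all members of $Q(E')$ is collapsed by all bad maps with values in $E'(C)$.

\begin{proposition}\label{Proposition-Criterion}
Let $B$ be a limit algebra with a frame $(\nu,N,E)$ marked by~$H$, where $\nu$ is internal and of finite index. Suppose that:
\begin{enumerate}
\item[(F1)] every good map has a bijective twin;
\item[(F2)] $\Phi(pE,N)=0$ for every good map $p$;
\item[(F3)] every operation either has an active variable, or arises from an operation with an active variable by fixing some arguments;
\item[(F4)] for each good idempotent $E_1$ there is an adequate good idempotent $E'$ with $E'(C)\subseteq E_1(C)$.
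\end{enumerate}
Then the frame is tight and satisfies the corner rule, and almost all $S_n$ are finite.
\end{proposition}
\begin{proof}
If $q$ is a bad map, then the operation $qE$ is not active in its variable. So by (F3),
\begin{equation}\label{Bad-Form}
\text{every bad map has the form $u(\tup{c},-)$ with $u$ active in its first block.}
\end{equation}

\emph{Step 1: a tight frame on each generic quotient.} Let $\pi\colon B\to A$ be generic. Choose a good map whose range on $\pi C$ has the least possible size. By passing to an idempotent power and using (F4), we may take it to be an adequate good idempotent $E'$. Put $C'=E'(C)$. Every good map with values in $C'$ permutes $\pi C'$.

Apply Definition~\ref{Definition-Generic} to the set of parameters of $E$ and $E'$, to obtain $\gamma$ and the maps $\pi'$. Through any $\pi'$, a local map induces the same map as one of its twins induces through $\pi$. So good maps with values in $C'$ also permute $\pi'C'=\pi C'$ through $\pi'$.

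We claim that, through $\pi'$, each $q=s(c,-)\in Q(E')$ has at most one fixed point in $\pi C'$. Write $s_x=s(-,x)$ and consider the local map $p(x)=s_x^{\omega-1}(x)$. All maps $s(v,-)$ are bad, so $s_{h_0}=s_{h_1}$ for $h\in H$. Hence $p(h)=s_{h_0}^{\omega-1}(h)\in H$. Thus $p$ is good and permutes $\pi C'$. On the other hand, if $x\in\pi C'$ is fixed by $q$, then $x=s_x(\pi'c)$ and so $p(x)=\pi'c$. This proves the claim.

It follows that every product of $|A|^2$ members of $Q(E')$ collapses $\gamma|_{C'}$. Otherwise some $\pi'$ would separate the image of a pair under such a product. Two of the successive images of that pair in $A$ would then coincide, giving a member of $Q(E')$ with two fixed points.

By (F2), $\gamma|_{C'}$ contains a non-trivial pair. It therefore contains a non-trivial pair $g$ collapsed by all members of $Q(E')$. By adequacy, all bad maps with values in $C'$ collapse $g$. Choose $\pi'$ separating $g$. Through $\pi'$, the local maps of the frame $(\nu,\pi N,E')$ on $A$ are induced by local maps of $B$ with values in $C'$. The good ones induce bijections, and the bad ones collapse $\pi'(g)$. Twins in $A$ lift to twins in $B$. So the images of $\pi'(g)$ under the bijective local maps form a marking, and this frame on $A$ is tight. Since $\pi'(g)\in\alpha\cap\sigma$, Proposition~\ref{Proposition-Finite}(2) and \eqref{Bad-Form} show that it satisfies the corner rule.

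\emph{Step 2: the corner rule in $B$.} We show that $\pi C'=\pi C$. By (F1) we can write $E'=t(-,\y)$ on $C$, where $p=t(-,\y')$ permutes $C$, and hence $\pi C$. Work in $A$, through~$\pi'$. Suppose that $E'$ identifies distinct elements $x$, $x'$ of $\pi C$. The pair $(px,px')$ generates a congruence containing $\alpha$, so it is separated by some local map $q$ of $B$ with values in $C'$.

If $q$ is good, then $qt(x,\y)$ is active in $x$. If $q$ is bad, write $q=u(\tup{c},-)$ as in \eqref{Bad-Form}; then $E'u(\z,t(x,\y))$ is active in $(\z,x)$. In either case the corner rule turns $qE'x=qE'x'$ into $qpx=qpx'$, a contradiction.

So in every generic quotient, the good maps permute the image of $C$ and the corner rule holds. Generic quotients separate the non-trivial pairs of $\nu$. Hence in~$B$, the map $p^{\omega}$ is the identity on $C$ for every good $p$, and the corner rule holds. By Lemma~\ref{Lemma-Abelian}, the twin group $T$ is abelian, and its exponent divides $\omega$.

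\emph{Step 3: finiteness.} Let $P$ be a finite subalgebra which contains the parameters of $E$ and meets every $\nu$-class. Choose a representative in $P$ for each class, and write $\bar{x}$ for the representative of the class of $x$. Let $\mathcal{S}$ be the finite set of operations $s\colon N\times N_1\to C$ over $P$, with $N_1$ any class, for which the maps $s(-,x)$ are good. For $x\in N_1$ put
\[
\tau_s(x)=s(-,x)\,s(-,\bar{x})^{-1}\in T.
\]
The good maps over $P$ form a finite group $\Gamma_P$, and $f\tau_s(x)f^{-1}=\tau_{fs}(x)$ for $f\in\Gamma_P$.

If an operation $t(z,x_1,\dots,x_k)$ is active in $z$, then there are $s_1,\dots,s_k\in\mathcal{S}$ such that
\begin{equation}\label{Decomposition}
t(z,x_1,\dots,x_k)=\tau_{s_k}(x_k)\cdots\tau_{s_1}(x_1)\,t(z,\bar{x}_1,\dots,\bar{x}_k).
\end{equation}
To see this, apply \eqref{Corner} once for each $x_i$, placing all other variables and the parameters of $t$ in the active block. The witnessing tuple $\tup{r}$ may be replaced with a twin over~$P$.

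Now let $f$ be a basic operation of $B$, with its arguments ranging over fixed $\nu$-classes. Equation~\eqref{Decomposition} and (F3) give identities of two kinds.
\begin{enumerate}
\item[(a)] For $s\in\mathcal{S}$, the map $\tau_s(f(\x))$ is a product of maps $\tau_{s_i}(x_i)$ and an element of $\Gamma_P$.
\item[(b)] For a unary operation $q$ over $P$, the element $qf(\x)$ is obtained by applying a product of maps $\tau_{s_j}(x_j)$ either to an element of $P\cap C$, or to $q'(x_i)$ for some $i$ and some unary operation $q'$ over $P$.
\end{enumerate}
In (b), the first alternative occurs when the active variable supplied by (F3) is one of the fixed arguments. There are finitely many of these identities, so they hold in almost all $S_n$. The same is true of the commutation, exponent and conjugation relations above.

For such an $n$, the permutations of $C_n$ given by $\Gamma_P$ and by the $\tau_s(x)$ with $x\in G_n$ generate a finite group $\Gamma_n$. Let $O_n$ be the union of the $\Gamma_n$-orbits of the components of the elements of $P\cap C$ and of the elements $q(x)$, where $x\in G_n$ and $q$ is a unary operation over $P$. This set is finite. Consider those $x\in S_n$ such that $\tau_s(x)\in\Gamma_n$ and $q(x)\in O_n$ whenever these are defined. They include $G_n$, and by (a) and (b) they form a subalgebra. Taking $q=E$, we find $C_n\subseteq O_n$. By (F2) and Lemma~\ref{Lemma-Phi}(2), almost all $S_n$ are finite.
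\end{proof}

\section{A central congruence and its kernel pair}\label{Section-Main}

\subsection{Just infinite algebras}\label{Subsection-Just-Infinite}

An infinite algebra is \defn{just infinite} when all its non-zero congruences have finite index. In a finitely generated algebra of finite signature, congruences of finite index are finitely generated. By Zorn's lemma, every infinite such algebra therefore has a just infinite quotient.

Suppose that no $\V_n$ is locally finite. Then there is a limit algebra $B$ all of whose factors $S_n$ are just infinite. We fix it, and work towards a contradiction. Note that any finite intersection of non-zero internal congruences on $B$ is non-zero.

\begin{proposition}\label{Proposition-Mu}
There are an internal congruence $\nu$ of finite index and a non-zero internal congruence $\mu\leq\nu$ with the following property. Let $Z$ be $B$ or a $\nu$-class, and let $\pi$ be a generic quotient which does not collapse $\mu$. Then for any unary polynomial $p$ the following are equivalent, and they are invariant under passing to a twin of $p$:
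\begin{enumerate}
\item[(a)] $p$ collapses $\mu|_Z$;
\item[(b)] $p$ collapses $\alpha|_{\pi Z}$;
\item[(c)] $\Phi(p,Z)\neq 0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $I$ be the set of unary polynomials which collapse some non-zero congruence. Put $c\mathrel{\nu}c'$ when, for every binary polynomial $t$,
\[
t(-,c)\in I\iff t(-,c')\in I.
\]
This defines a congruence, and $I$ is closed under $\nu$-twins.

To bound the index of $\nu$, we use Section~\ref{Section-Limits} for the total congruence. Suppose that $c_0,\dots,c_m$ are pairwise unrelated, and choose a distinguishing polynomial $t$ for each pair. Intersect those congruences $\Phi(t(-,c_i),B)$ which are non-zero, and take a generic quotient which does not collapse the intersection. By Lemma~\ref{Lemma-Generic}, each $t(-,c_i)$ lies in $I$ exactly when it collapses $\alpha$. So the $c_i$ have distinct images in an algebra with at most $m$ elements, which is absurd. Thus $\nu$ has finite index. Finitely many polynomials $t$ suffice to define it, so it is internal by Lemma~\ref{Lemma-Phi}(1). It is non-zero because $B$ is infinite.

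From now on, $\Phi$ and generic quotients are taken relative to $\nu$. It remains true that $p\in I$ exactly when $\Phi(p,B)\neq 0$. Define congruences $\Phi(p,Z_n)$ on $S_n$ in the same way as on $B$. Let $\mu_n$ be the intersection of $\nu_n$ with all non-zero $\Phi(p,Z_n)$, where $p$ is given by a term of length at most $n$ with parameters in $G_n$. This intersection is finite, so $\mu\neq 0$. By construction, (c) implies (a) when $p$ is over $G$.

Lemma~\ref{Lemma-Generic} shows that (a) implies (b) and that (b) implies (c). Suppose that (c) is invariant under twins for a given $Z$. If $p$ satisfies (c), then all its twins over $\langle G\rangle$ satisfy (a). Applying Lemma~\ref{Lemma-Density} to each pair of $\mu|_Z$, we see that $p$ satisfies (a). This settles the case $Z=B$.

Let $Z$ be a class. We first show that (b) is invariant under twins. Let $U=e(A)$ be a minimal set for $\alpha$, and suppose that $p$ does not collapse $\alpha|_{\pi Z}$. Then there are a pair $h\in\alpha|_U$ and a polynomial $g$ such that $g(h)$ lies in $\pi Z$ and $pg(h)$ is non-trivial. By the case $Z=B$, for any twin $p'$ of $p$ the polynomial $p'ge$ does not collapse $\alpha$. So $p'g$ is injective on $U$, and $p'g(h)$ is non-trivial.

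Finally, if $p$ satisfies (c), choose a generic quotient which does not collapse $\mu\cap\Phi(p,Z)$. There $p$ satisfies (b), hence so does every twin, and so every twin satisfies~(c). By the previous argument, (c) implies (a).
\end{proof}

We keep $I$, $\nu$ and $\mu$. The next result says that $\mu$ is central in $\nu$.

\begin{proposition}\label{Proposition-Central}
Twin polynomials collapse the same pairs of $\mu$.
\end{proposition}
\begin{proof}
Let $h\in\mu$ lie in the class $N_1$. Suppose that $t(h,\y)$ is trivial and $t(h,\y')$ is not, where $\y$ and $\y'$ are $\nu$-related. Work in a generic quotient $A$ which separates $t(h,\y')$. Choose a minimal set $U=e(A)$ for $\alpha$ and a $\nu$-class $M$ containing a non-trivial pair of $\alpha|_U$. Then $(\nu,M,e)$ is a frame.

If $f$ induces a local map, then $efe$ either permutes $U$ or collapses $\alpha$. By Proposition~\ref{Proposition-Mu}, twins behave alike, and in the second case $efe$ collapses the image of $\mu$. So the frame, marked by the non-trivial $\alpha$-pairs of its carrier, is tight. Moreover, every image of a $\mu$-pair which lies in the carrier belongs to $\sigma$.

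The pair $t(h,\y')$ generates a congruence containing $\alpha$, so some unary operation $q$ of this frame separates it. By Proposition~\ref{Proposition-Mu}, $qt(-,\y')$ does not collapse $\alpha$ on the image of $N_1$. Since $\alpha$ is generated by a pair in the carrier, there is a polynomial $r$, mapping the carrier into that class, such that $qt(r(-),\y')$ is good. Thus $qt$ is active in its first variable. By Proposition~\ref{Proposition-Finite}(1), the pair $qt(h,\y')$ is trivial, a contradiction.
\end{proof}

Fix a finite subalgebra $P$ of $B$ meeting every $\nu$-class. Every polynomial has a twin over $P$.

\begin{proposition}\label{Proposition-Frame}
There is a frame $(\nu,N,E)$ on $B$, with $E$ over $P$, which is marked by the set $D$ of non-trivial pairs in $\mu|_C$ and has the following properties.
\begin{enumerate}
\item A unary polynomial collapses either all pairs of $D$ or none of them.
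\item Every good map over $P$ permutes $C$, and \textup{(F1)} and \textup{(F2)} hold.
\item An operation is active in a variable exactly when it fails to collapse $\mu$ in that variable.
\end{enumerate}
\end{proposition}
\begin{proof}
Among the idempotent polynomials over $P$ which are not in $I$, choose $E$ with minimal range. Let $N$ be a class containing a non-trivial pair of $\mu|_{E(B)}$. Then $E(N)\subseteq N$. Fix a generic quotient $\pi\colon B\to A$ which does not collapse $\mu$, and a minimal set $U$ for $\alpha$.

Suppose that $pE\notin I$. In $A$, some $pEg$ does not collapse $\alpha|_U$, and so has a left inverse $q$ on $U$. Then $f=EgqpE$ is the identity on $Eg(U)$, which contains a non-trivial $\alpha$-pair. Lift $g$ and $q$ to $B$. No power of $f$ lies in $I$. Replace $g$, $q$ and $p$ with twins $g_0$, $q_0$ and $p_0$ over $P$, to obtain $f_0$. Then $f_0^{\omega}\notin I$, so by minimality $f_0^{\omega}$ is the identity on $E(B)$. Hence $p_0$ is injective on $E(B)$. By Proposition~\ref{Proposition-Central}, $p$ collapses no pair of $D$. If instead $pE\in I$, then $p$ collapses $D$.

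This proves (1), and with Proposition~\ref{Proposition-Central} it shows that $D$ is a marking. It also shows that a good map over $P$ is injective, hence a permutation of $C$, which gives (F1). Condition (F2) follows from Proposition~\ref{Proposition-Mu} with $Z=N$.

For (3), an operation certainly fails to collapse $\mu$ in an active variable. Conversely, fix the other variables to obtain an operation $q\colon N_1\to C$ which does not collapse $\mu|_{N_1}$. By Proposition~\ref{Proposition-Mu}, $q$ does not collapse $\alpha|_{\pi N_1}$ and $E$ does not collapse $\alpha|_{\pi N}$. So $\alpha$ is generated by a pair in $\pi C$, and there is a polynomial $r$ with $r(C)\subseteq N_1$ such that $qrE$ does not collapse $\alpha|_{\pi N}$. Then $qrE$ does not collapse $\mu|_N$, so $qr$ is good.
\end{proof}

\begin{lemma}\label{Lemma-One-Variable}
No operation of this frame has two active variables. Hence an operation which is active in one variable is constant on $\mu$-classes in each of the others.
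\end{lemma}
\begin{proof}
Otherwise there is an operation $s$ on $N\times N$ for which all maps $s(-,c)$ and $s(c,-)$ are good. Passing to a twin, we may take $s$ over $P$.

Let $P'\supseteq P$ be a finite subalgebra, and let $E'$ be a good idempotent over $P'$ with $E'(C)$ minimal. Choose $a\in P'\cap E'(C)$. By minimality, $u=E's(a,-)$ permutes $E'(C)$. So every operation $t$ with values in $E'(C)$ satisfies
\[
t(\x)=E's\bigl(a,u^{\omega-1}t(\x)\bigr),
\]
and the right hand side is active in the place occupied by $a$. For $P'=P$ and $E'=E$, this gives (F3). In general it shows that $Q(E')$ contains all bad maps with values in $E'(C)$. Taking $P'$ to contain the parameters of a given good idempotent, we obtain (F4). Proposition~\ref{Proposition-Criterion} now says that almost all $S_n$ are finite, which is false. The second assertion follows from Proposition~\ref{Proposition-Frame}(3).
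\end{proof}

\subsection{The kernel pair}\label{Subsection-Kernel-Pair}

In the remaining case there may be operations with no active variable, and (F3) may fail in $B$. We repair this by passing to the kernel pair of $B\to B/\mu$, that is, to $\mu$ regarded as a subalgebra $K$ of $B^2$.

Let $t$ be a polynomial of $B$ and let $h^1,\dots,h^k\in K$. Write $t_i$ for the unary polynomial obtained by fixing the $j$-th argument at $h^j_0$ for each $j\neq i$. Then
\begin{equation}\label{Strong}
\text{$t(h^1,\dots,h^k)$ is trivial}\iff\text{every $t_i(h^i)$ is trivial.}
\end{equation}
From right to left, change one argument at a time and use Proposition~\ref{Proposition-Central}. Conversely, suppose that $t_i(h^i)$ is non-trivial. Since $\Phi(E,N)=0$, some unary operation $q$ separates it. Then $qt$ is active in its $i$-th variable, and Lemma~\ref{Lemma-One-Variable} gives $qt(h^1,\dots,h^k)=qt_i(h^i)$.

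Call two elements of $K$ \defn{$\nu'$-related} when they lie in the same $\nu$-class and are collapsed by the same unary polynomials of $B$. By Proposition~\ref{Proposition-Central}, only polynomials over $P$ need be tested, so $\nu'$ is internal and has finite index. By the same proposition and \eqref{Strong}, it is a congruence on $K$.

Proposition~\ref{Proposition-Frame}(1) shows that $D$ lies in a single $\nu'$-class $N'$. The polynomial $E$ collapses no element of $N'$. So $(\nu',N',E)$ is a frame on $K$ with carrier $D$. Let $H$ be the set of pairs of distinct elements of $D$ whose four entries lie in one $\mu$-class.

A local map of this frame has the form $t(-,\y)$, where $t$ is an operation of the frame on $B$ and $\y=(\y_0,\y_1)$ is a tuple in $K$. If $t(-,\y_0)$ is good in $B$, then by Lemma~\ref{Lemma-One-Variable} the local map is the diagonal action of $t(-,\y_0)$. This map is injective on each $\mu$-class in $C$, so it sends $H$ into $H$. Otherwise $t(-,\y_0)$ and $t(-,\y_1)$ are both bad, and the local map collapses $H$. Twins behave alike.

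\begin{theorem}\label{Theorem-Main}
Let $\V$ be a variety of finite signature with a finite residual bound. Then $\V_n$ is locally finite for some $n$. In particular, $\V$ is not inherently non-finitely based.
\end{theorem}
\begin{proof}
Suppose not, and keep the notation of this section. Enlarge the finite sets $G_n$ so that $P\subseteq G$ and so that $G_n$ meets every $\mu_n$-class. This is possible because $\mu_n$ has finite index. All statements about components are meant for almost all $n$.

\emph{A second limit algebra.} For $h\in D_n$, let $K_n(h)$ be the subalgebra of $K_n$ generated by the diagonal and $h$. It lies in $\V_n$, and is generated by $h$ and the diagonal of $G_n$. Consider the pairs $(h,\theta)$ where $\theta$ is a congruence on $K_n(h)$ which is contained in $\nu'_n$ and disjoint from $H_n$. Let $W_n(h,\theta)$ be the set of pairs $(p,p')$ of unary polynomials, given by terms of length at most $n$ with parameters in $G_n$, such that
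\[
p(y)\mathrel{\theta}p'(y)\qquad\text{for all $y\in K_n(h)\cap N'_n$.}
\]
For fixed $n$ these are subsets of one finite set. Choose $(h_n,\theta_n)$ with $W_n(h_n,\theta_n)$ as large as possible. Enlarging $\theta$ does not shrink $W_n(h,\theta)$, so we may also take $\theta_n$ maximal among the allowed congruences on $K_n(h_n)$.

Let $h$, $\theta$ and $K(h)$ be the corresponding ultraproducts, and let $R=K(h)/\theta$. This is a limit algebra, and it inherits the frame $(\nu',N',E)$. We shall prove that
\begin{equation}\label{Goal}
\text{$K_n(h_n)\cap D_n$ is finite.}
\end{equation}
If $K(h)$ contains no pair of $H$, this holds because $\mu_n$ has finite index. Otherwise, by~\ref{Subsection-Kernel-Pair}, the image of $H|_{K(h)}$ marks the frame on $R$. Its good maps are precisely those induced by good maps of $B$. We verify the conditions of Proposition~\ref{Proposition-Criterion} for $R$.

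\emph{Conditions \textup{(F1)} and \textup{(F2)}.} A good map of $B$ has a twin which permutes $C$ and has finite order. This gives (F1). If $p$ is good, then $\Phi(pE,N')$ is an internal congruence on $R$. Its inverse image in $K(h)$ is disjoint from $H$, because $p$ sends $H$ into $H$ and $\theta$ is disjoint from $H$. By the maximality of the $\theta_n$, this inverse image is~$\theta$. This gives (F2).

\emph{Condition \textup{(F3)}.} Regard the parameters of a given operation as further variables, so that it is induced by a polynomial $t$ of $B$. Evaluate $t$ at a tuple in $K(h)$ from the given classes. The value lies in $D$, so by \eqref{Strong} some argument $y$ is separated by the corresponding $t_i$. The finite algebra $K(h)/\nu'$ is isomorphic to almost all $K_n(h_n)/\nu'_n$, and so is generated by the images of $h$ and the diagonal. Hence $y\mathrel{\nu'}r(h)$ for some polynomial $r$ of $B$. Then $t_ir$ separates $h$, so it is good. Thus $t$ is active in the $i$-th variable as an operation on $R$.

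\emph{Condition \textup{(F4)}.} We show that every good idempotent $E'$ of $R$ is adequate. On the carrier it is induced by a good map $e$ of $B$. By Lemma~\ref{Lemma-One-Variable}, we may replace the parameters of $e$ with $\mu$-related elements of $G$. Put $h'=e(h)$.

Let $g^0$, $g^1\in K(h)\cap D$ represent a pair $g$ in the range of $E'$ which is collapsed by all members of $Q(E')$. Let $q$ be a bad map with values in the range of $E'$. We must show that $q$ collapses $g$. By Lemma~\ref{Lemma-Density}, applied in $R$ to the parameters of $q$, we may assume that
\[
q(x)=s(h,x),
\]
where $s$ is an operation on $N\times N$ of the frame on $B$, is over $G$, and begins with~$e$. Since $q$ is bad, all maps $s(v,-)$ are bad in $B$. Since $s(h,x)\in D$ for $x\in D$, all maps $s(-,v)$ are then good. Choose $b_i\in G$ in the $\mu$-class of the entries of $g^i$, and put $p_i(v)=s(Ev,Eb_i)$. Then $p_0$ and $p_1$ are over $G$, and
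\[
p_i(y)=s(Ey,g^i)\qquad\text{for all $y\in N'$.}
\]

Let $r$ be any polynomial of $B$ with $r(h')\in N'$. Then $Er$ is good, so the map $x\mapsto s(Er(h'),x)$ on $R$ belongs to $Q(E')$. It collapses $g$, which means that $p_0(r(h'))\mathrel{\theta}p_1(r(h'))$. Now apply Lemma~\ref{Lemma-Density} to the limit algebra $K(h')/\theta$, with generators $h'$ and the diagonal of $G$. We obtain $p_0(y)\mathrel{\theta}p_1(y)$ for all $y\in K(h')\cap N'$.

So the components of $(p_0,p_1)$ lie in $W_n(h'_n,\theta'_n)$, where $\theta'_n$ is the restriction of $\theta_n$ to $K_n(h'_n)$. As $K_n(h'_n)\subseteq K_n(h_n)$, this set contains $W_n(h_n,\theta_n)$. By maximality the two sets are equal. Therefore $p_0(h)\mathrel{\theta}p_1(h)$, which says that $q$ collapses $g$.

\emph{Conclusion.} By Proposition~\ref{Proposition-Criterion}, $K_n(h_n)/\theta_n$ is finite. Since $\theta_n$ is disjoint from $H_n$, each of its classes contains at most one element of $D_n$ over each $\mu_n$-class. This proves \eqref{Goal}.

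Let $\beta_n$ be the congruence on $S_n$ generated by $h_n$. Its restriction to $C_n$ is the equivalence relation generated by the finitely many pairs in $K_n(h_n)\cap D_n$, so this restriction has finite classes. But $\beta_n$ is non-zero, so it has finite index. Hence $C_n$ is finite. By Lemma~\ref{Lemma-Phi}(2), $S_n$ is finite, contrary to~\ref{Subsection-Just-Infinite}.
\end{proof}

\section{Applications}\label{Section-Applications}

\subsection{Subdirectly irreducible algebras}

Quackenbush's lemma states that a locally finite variety with only finitely many finite subdirectly irreducible members, up to isomorphism, has no infinite one (see~\cite[Chapter~V]{BS}). Together with Theorem~\ref{Theorem-Main}, it gives the following.

\begin{corollary}
Every inherently non-finitely based locally finite variety of finite signature contains arbitrarily large finite subdirectly irreducible algebras.\qed
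\end{corollary}

\subsection{The question of Eilenberg and Sch\"utzenberger}

Suppose that the finite members of a finitely generated variety are exactly the finite models of some finite set of identities. Eilenberg and Sch\"utzenberger~\cite{ES} asked whether the variety must then be finitely based. It is well known that a counterexample has to be inherently non-finitely based, so our theorem applies.

\begin{corollary}
Let $\V$ be a variety of finite signature with a finite residual bound. If some finite set $\Sigma$ of identities has the same finite models as $\V$, then $\V$ is finitely based.
\end{corollary}
\begin{proof}
Choose $n$ such that $\V_n$ is locally finite. The models of $\Sigma$ in $\V_n$ form a finitely based locally finite variety with the same finite members as $\V$. A locally finite variety is generated by its finite members, so the two varieties coincide.
\end{proof}

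In particular, if $\V$ is a counterexample to Park's conjecture, then for every $n$ there is a \emph{finite} algebra outside $\V$ all of whose $n$-generated subalgebras lie in $\V$.

\end{document}
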